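\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Functor $A^{\min}$ for Arbitrary Modules and Steinberg Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the generators of the coalgebra $A^{\min}(V)$ for every graded module $V$ in every characteristic $p>0$. In tensor length $p^k$ they come from one indecomposable $\Sigma_{p^k}$-module, the Green correspondent of a product of two Steinberg modules. For $p$ odd we compute the homology of $\bar A^{\min}(Y)$ when $Y$ has two cells of opposite parity. We also find the vertices and sources of all summands of $\Lie(n)$.
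\end{abstract}

\maketitle

\section{Introduction}

Let $\bfk$ be a field of characteristic $p>0$. Selick and Wu~\cite{SW1} proved that the tensor algebra $T(V)$ has a smallest natural coalgebra retract $A^{\min}(V)$ containing $V$. They showed that its primitives occur only in tensor lengths which are powers of $p$, and related its determination to that of the maximal projective summand $\Lie^{\max}(n)$ of the $\Sigma_n$-module $\Lie(n)$. Under the hypotheses $p>2$, $V_{\mathrm{even}}=0$ and $\dim V=p-1$, Wu~\cite[Theorem 1.1]{Wu} obtained a coalgebra isomorphism
\begin{equation}\label{wu}
A^{\min}(V)\cong\bigotimes_{k=0}^\infty E(\bar L_p^k(V)),
\end{equation}
where $E$ is the exterior algebra and $\bar L_p^k$ is the $k$-th iterate of the metabelian Lie power $\bar L_p$. In this article we remove all three hypotheses, by finding the functors which take the place of $\bar L_p^k$ in general.

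Put $\Delta_k=\F_p^k$, $\GL_k=\GL_k(\F_p)$ and $\Aff_k=\Delta_k\rtimes\GL_k$. The group $\Aff_k$ is the normalizer of the regular subgroup $\Delta_k$ of $\Sigma_{p^k}$. Let $\St_k$ be the Steinberg module of $\GL_k$. Let $S_k$ be the affine Steinberg module, that is, the reduced homology over $\bfk$ of the poset of nonempty proper affine subspaces of $\F_p^k$. It has dimension $\prod_{i=1}^k(p^i-1)$. We shall see that
$$
U_k=\St_k\otimes S_k
$$
is an indecomposable $\Aff_k$-module with vertex $\Delta_k$. Define $M_k$ to be its Green correspondent, the unique indecomposable summand of $\Ind_{\Aff_k}^{\Sigma_{p^k}}U_k$ with vertex $\Delta_k$.

For a left ideal $N\subseteq\bfk\Sigma_n$ write $N(V)=V^{\otimes n}\cdot N$, where $\Sigma_n$ permutes the factors with the usual signs. Let $\Lambda(X)$ be the free graded commutative Hopf algebra on a module $X$ of primitives. For $p=2$ this means the polynomial algebra.

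\begin{thm}\label{main}
Let $\bfk$ be any field of characteristic $p>0$. The module of multilinear primitives of $A^{\min}$ in tensor length $p^k$ is indecomposable and isomorphic to $M_k$. For every graded module $V$ there is an isomorphism of coalgebras
$$
A^{\min}(V)\cong\bigotimes_{k=0}^\infty\Lambda(M_k(V)).
$$
\end{thm}

The isomorphism becomes natural after passing to associated graded coalgebras. Under Wu's hypotheses it gives~(\ref{wu}); see Section~\ref{wucase}. The next theorem evaluates all the generators in a case where~(\ref{wu}) does not describe the answer.

\begin{thm}\label{two}
Let $p>2$ and let $V$ have a basis $\{v,u\}$ with $|v|$ even and $|u|$ odd. Grade $M_k(V)$ by the number of occurrences of $u$. Then its Poincar\'e polynomial is $1+t$ for $k=0$, it is $t+t^2$ for $k=1$, and for $k\geq2$ it is
$$
(1+t)\,(t+t^2+\cdots+t^{2p-2})\sum_{i=0}^{p^{k-2}-1}t^{2pi}.
$$
In particular $\dim M_k(V)=4(p-1)p^{k-2}$ for $k\geq 2$.
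\end{thm}

For such $V$ each $\bar L_p^k(V)$ has dimension $2$. So the iterates of $\bar L_p$ do not suffice, even for two generators.

For a $p$-local simply connected co-$H$-space $Y$ of finite type, Selick, Theriault and Wu~\cite{STW} constructed a functorial retract $\bar A^{\min}(Y)$ of $\Omega Y$. Its mod $p$ homology satisfies $E^0H_*(\bar A^{\min}(Y))=A^{\min}(\Sigma^{-1}\bar H_*(Y))$ for the augmentation ideal filtration. Hence we have the following.

\begin{cor}
Let $p$ be any prime, let $Y$ be as above and let $V=\Sigma^{-1}\bar H_*(Y)$. Then, as coalgebras,
$$
E^0H_*(\bar A^{\min}(Y))\cong\bigotimes_{k=0}^\infty\Lambda(M_k(V)).
$$
If $p>2$ and $Y$ has two cells of opposite parity, both visible mod $p$, then each term $t^w$ in Theorem~\ref{two} gives one generator of degree $(p^k-w)|v|+w|u|$, and these are all the generators.\hfill$\Box$
\end{cor}

The proof of Theorem~\ref{main} also describes the Lie module. If $p^j$ divides $n$, we regard $\Delta_j$ as a subgroup of $\Sigma_n$ acting freely on the letters.

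\begin{thm}\label{lie}
Let $n=p^km$ with $m$ prime to $p$.
\begin{enumerate}
\item[1)] With $\Aff_k\times\Sigma_m$ acting on $\F_p^k\times\{1,\ldots,m\}$,
$$
\Lie(n)\cong\Ind_{\Aff_k\times\Sigma_m}^{\Sigma_n}\bigl(U_k\boxtimes\Lie(m)\bigr).
$$
\item[2)] $\Lie(n)$ is an endo-$p$-permutation module. Each indecomposable summand has vertex $\Delta_j$ and source $S_j$ for some $j\leq k$. The summands with vertex $\Delta_j$ correspond bijectively, with multiplicities, to the indecomposable summands of $\Lie^{\max}(n/p^j)$.
\item[3)] For $k\geq1$, the projective-free part of $\Lie(p^k)$ is indecomposable if and only if $k=1$ or $p^k\in\{4,8,9\}$.
\end{enumerate}
\end{thm}

Assertion 1) is a modular form of Klyachko's theorem~\cite{Kl}. When $k=1$, assertion 2) is due to Erdmann and Schocker~\cite{ES} and to Lim and Tan~\cite{LT}. After the partial calculations of~\cite{SW2}, Bryant, Danz, Erdmann and M\"uller~\cite{BDEM} decomposed $\Lie(8)$ and $\Lie(9)$ by computer. They asked whether the projective-free part of $\Lie(p^k)$ is always indecomposable, and whether it is an endo-$p$-permutation module with regular elementary abelian vertex. Assertions 2) and 3) answer these questions. The module which has these properties for every $k$ is $M_k$.

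Theorem~\ref{main} determines $M_k$ up to isomorphism, but we do not obtain a closed formula for $\dim M_k(V)$ for every $V$. For instance, we have none when $V$ is two-dimensional and even. By~\cite{BDEM}, $\dim M_3=816$ for $p=2$ and $\dim M_2=1683$ for $p=3$.

Our method uses Rickard's endosplit $p$-permutation resolutions~\cite{Ri}, recognized by their Brauer quotients as in Miller~\cite{Mi}. The fixed points of $p$-groups on the partition complex were found by Arone, Dwyer and Lesh~\cite{ADL} and by Arone and Brantner~\cite{AB}. We need a variant of their calculation with coefficients in a coalgebra, so that it is natural for coalgebra retracts of $T$.

Section~\ref{sec2} treats retracts of $T$, and Section~\ref{sec3} resolves their primitives by permutation modules. Theorems~\ref{main}, \ref{two} and~\ref{lie} are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6} respectively.

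\section{Coalgebra Retracts and the Module $\Lie(n)$}\label{sec2}

\subsection{Multilinear Words}
For a finite set $I$, let $\gamma(I)$ be the span of the words in which each letter of $I$ occurs exactly once. Let $\Lie(I)\subseteq\gamma(I)$ consist of the Lie elements. For $I=\{1,\ldots,n\}$ we identify $\gamma(I)$ with $\bfk\Sigma_n$, so that renaming letters is left multiplication and $\Lie(n)$ is a left ideal. The free Lie algebra $L(V)\subseteq T(V)$ is the sum of the modules $\Lie(n)(V)$. Since $\bfk\Sigma_n$ is self-injective, homomorphisms between left ideals are right multiplications. Thus the functor $V\mapsto N(V)$ depends only on the isomorphism class of $N$.

A natural linear endomorphism of $T$ preserves tensor length, and in length $n$ it is given by an element of $\bfk\Sigma_n$~\cite[Lemma 3.8]{GW}. It is therefore the same as a family of endomorphisms of the $\gamma(I)$ commuting with bijections, and it extends to graded modules. It is a coalgebra map if it fixes the empty word and commutes with the maps $w\mapsto w|_J\otimes w|_{I\smallsetminus J}$ for $J\subseteq I$, and conversely.

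For a partition $\pi$ of $I$ put $\gamma(\pi)=\bigotimes_{b\in\pi}\gamma(b)$ and $\Lie(\pi)=\bigotimes_{b\in\pi}\Lie(b)$. Write $\pi'\leq\pi$ if $\pi'$ refines $\pi$. Taking subwords then defines a restriction map $\gamma(\pi)\to\gamma(\pi')$. Let $F_r\gamma(\pi)$ be spanned by the tensors of products of Lie elements with at most $r$ Lie factors in all. By the Poincar\'e-Birkhoff-Witt theorem,
\begin{equation}\label{pbw}
F_r\gamma(\pi)/F_{r-1}\gamma(\pi)=\bigoplus_{\lambda\leq\pi,\ |\lambda|=r}\Lie(\lambda).
\end{equation}
Since Lie elements are primitive, restriction to $\pi'$ preserves the filtration and induces the projection onto the summands with $\lambda\leq\pi'$. Consequently $F_{r-1}\gamma(I)$ is the common kernel of the restrictions to the partitions with $r$ blocks.

For a natural idempotent coalgebra endomorphism $e$ of $T$, write $P_e(n)=e(\Lie(n))$. This direct summand of $\Lie(n)$ is the module of multilinear primitives of $eT$.

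\begin{lem}\label{cofree}
For every graded module $V$ there is an isomorphism of coalgebras $eT(V)\cong\Lambda\bigl(\bigoplus_nP_e(n)(V)\bigr)$.
\end{lem}
\begin{proof}
Let $x_1,\ldots,x_r$ be multilinear Lie elements on disjoint sets of letters. Then $e(x_1\cdots x_r)$ and $e(x_1)\cdots e(x_r)$ have the same restriction to each partition with $r$ blocks, so they agree modulo $F_{r-1}$. By substitution the same holds in $T(V)$, filtered by products of elements of $L(V)$. Thus $e$ acts on the associated graded object $\Lambda(L(V))$ as $\Lambda(e|_{L(V)})$.

Choose an ordered homogeneous basis of $eL(V)=\bigoplus_nP_e(n)(V)$. Multiplying out ordered monomials gives a coalgebra map $\Lambda(eL(V))\to T(V)$. Its composite with $e$ is an isomorphism onto $eT(V)$, because this is true of the associated graded map.
\end{proof}

\subsection{Minimality}
The next lemma is the form in which we use the minimality of $A^{\min}$. The argument by James-Hopf maps comes from~\cite{SW1}.

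\begin{lem}\label{minimal}
If $eT=A^{\min}$ and $n\geq2$, then $P_e(n)$ has no nonzero projective summand. Equivalently, it lies in the radical of $\bfk\Sigma_n$.
\end{lem}
\begin{proof}
The two statements are equivalent because projective modules are injective, and a left ideal lies in the radical if and only if it contains no nonzero idempotent.

Suppose that $0\neq X\subseteq P_e(n)$ is projective, and choose an equivariant retraction $\epsilon\colon\bfk\Sigma_n\to X$. For a word $w\in\gamma(I)$ put
$$
h(w)=\sum_\pi\prod_{b\in\pi}\epsilon(w|_b).
$$
Here $\pi$ runs over the partitions of $I$ into blocks of size $n$, and the blocks are ordered by their first occurrence in $w$. Each $\epsilon(w|_b)$ is primitive. Hence the restriction of $h(w)$ to $J$ and $I\smallsetminus J$ is $h(w|_J)\otimes h(w|_{I\smallsetminus J})$, and $h$ is a coalgebra map.

Let $\chi$ be the antipode. The convolution $g=\id*(\chi\circ h)$ is a coalgebra map. It is the identity in lengths less than $n$, and it is $\id-\epsilon$ in length $n$. So the endomorphism $e\circ g$ of $A^{\min}$ fixes $V$ and kills $X$. Take its Fitting decomposition $A^{\min}=A'\oplus A''$ in each length. The stable image $A'$ is a subcoalgebra and the stable kernel $A''$ is a coideal. Thus $A'\cong A^{\min}/A''$ is a strictly smaller natural coalgebra retract containing $V$, a contradiction.
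\end{proof}

\section{Permutation Resolutions of the Primitives}\label{sec3}

\subsection{Pure Modules}
Let $G$ be a finite group and $Q$ a $p$-subgroup. Write $W(Q)=N_G(Q)/Q$. The Brauer quotient of a module $X$ is $\Br_QX=X^Q/\sum_{R<Q}\tr_R^QX^R$. We use the following standard facts; see~\cite[Chapter 5]{Li}.
\begin{itemize}
\item The Brauer quotient of a permutation module has the $Q$-fixed basis elements as a basis.
\item On $p$-permutation modules, $\Br_Q$ commutes with $\otimes_\bfk$ and $\Hom_\bfk$.
\item A map of $p$-permutation modules is split injective (split surjective) if all of its Brauer quotients are injective (surjective)~\cite[Proposition 5.8.11]{Li}.
\item The image of $\tr_Q^G(x)$ in $\Br_QX$ is $\tr_1^{W(Q)}$ of the image of $x$.
\end{itemize}

Call a bounded cochain complex $C$ of $p$-permutation modules \emph{pure} if, for every $p$-subgroup $Q$, the cohomology of $\Br_QC$ is concentrated in degree $\log_p|Q|$. For $M=H^0(C)$, denote this cohomology by $M[Q]$. It is a $W(Q)$-module, and $M[1]=M$.

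\begin{lem}\label{hom}
Let $M=H^0(C)$ and $M'=H^0(C')$ with $C$ and $C'$ pure. Then $\Hom_\bfk(M,M')$ is a $p$-permutation module, and there are $W(Q)$-isomorphisms
$$
\Br_Q\Hom_\bfk(M,M')\cong\Hom_\bfk(M[Q],M'[Q])
$$
compatible with composition.
\end{lem}
\begin{proof}
We argue as in~\cite[Proposition 3.3]{Mi}. Every Brauer quotient of $X=\Hom^\bullet_\bfk(C,C')$ has cohomology in degree $0$ only. If $X$ has terms of negative degree, its first differential is therefore split injective. If it has terms of positive degree, its last differential is split surjective. Removing contractible summands, we find $X\simeq H^0(X)=\Hom_\bfk(M,M')$ over $\bfk G$. Hence $\Br_QH^0(X)=H^0(\Br_QX)$.

In this isomorphism a $Q$-map $M\to M'$ is represented by a $Q$-linear chain map $C\to C'$, unique up to $Q$-linear homotopy. It is sent to the map induced on the cohomology of the Brauer quotients. This respects composition.
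\end{proof}

We call the direct summands of such modules $H^0(C)$ \emph{pure modules}. By Lemma~\ref{hom}, $M\mapsto M[Q]$ extends to an additive functor on pure modules, and the lemma holds for all of them. Restriction preserves purity. So does induction, with
\begin{equation}\label{ind}
(\Ind_H^GM)[Q]=\bigoplus_{gH\in(G/H)^Q}g\otimes M[g^{-1}Qg].
\end{equation}
The first two parts of the next lemma are an instance of the Puig correspondence; compare~\cite{Th}.

\begin{lem}\label{puig}
Let $X$ be an indecomposable pure module.
\begin{enumerate}
\item $X[Q]=0$ unless $Q$ is conjugate to a subgroup of a vertex of $X$.
\item $X[Q]$ has a nonzero projective summand if and only if $Q$ is a vertex of $X$. In that case $X[Q]$ is indecomposable projective, and it determines $X$ among the indecomposable pure modules.
\item Pure modules $M$ and $M'$ are isomorphic if $M[Q]$ and $M'[Q]$ have the same composition factors for every $Q$.
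\end{enumerate}
\end{lem}
\begin{proof}
(1) If $R$ is a vertex, then $\id_X$ is a transfer from $R$. Its image in $\Br_Q\End_\bfk(X)$ is zero unless $Q$ is subconjugate to $R$.

(2) The ideal $J=\tr_Q^G\End_Q(X)$ of the local ring $\End_G(X)$ maps onto the ideal of endomorphisms of $X[Q]$ which factor through a projective module. If $X[Q]$ has a nonzero projective summand, then $J$ is not nilpotent, so $\id_X\in J$. By (1), $Q$ is then a vertex.

Conversely let $Q$ be a vertex. Then $\id_X\in J$, so $X[Q]$ is projective and its endomorphism ring is a quotient of $\End_G(X)$. Also $X[Q]\neq0$. Otherwise $\id_X$ would be a sum of transfers from proper subgroups of $Q$, and hence a transfer from one of them. Thus $X[Q]$ is indecomposable.

If $X'$ is indecomposable pure and $X'[Q]\cong X[Q]$, then a pair of inverse isomorphisms are transfers from the trivial group. They lift to $G$-maps $X\to X'\to X$. The composite is not nilpotent, so $X\cong X'$.

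(3) Cancel the common summands. If anything remains, let $Q$ have maximal order among the vertices that occur. Then $M[Q]$ and $M'[Q]$ are projective and not both zero. They are isomorphic because the Cartan matrix is nonsingular. By (2) there is another common summand, a contradiction.
\end{proof}

\subsection{The Affine Steinberg Module}
Let $\mathcal A(\Delta)$ be the poset of nonempty proper affine subspaces of an $\F_p$-space $\Delta$ of dimension $k$. Its reduced integral homology is free of rank $\prod_{i=1}^k(p^i-1)$ and lies in dimension $k-1$~\cite[\S1]{Lu}. Write $S(\Delta)$ for this homology over $\bfk$, so that $S_k=S(\Delta_k)$. Recall that $\St_k$ is the reduced homology of the poset of proper nontrivial subgroups of $\Delta_k$, which lies in dimension $k-2$. It is absolutely simple, projective and self-dual over $\GL_k$, of dimension $p^{k(k-1)/2}$. For $k=0$ both modules are $\bfk$.

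\begin{lem}\label{affine}
The $\Delta_k$-module $S_k$ and the $\Aff_k$-module $U_k$ are pure and indecomposable, with vertex $\Delta_k$. We have $U_k[Q]=\St_k\otimes S(\Delta_k/Q)$ for $Q\leq\Delta_k$, and $U_k[Q]=0$ otherwise.
\end{lem}
\begin{proof}
Take the augmented chain complex of $\mathcal A(\Delta_k)$, and place dimension $k-1-q$ in degree $q$. A subgroup $Q\leq\Delta_k$ has fixed poset $\mathcal A(\Delta_k/Q)$. So the complex is pure over $\Delta_k$, and $S_k[Q]=S(\Delta_k/Q)$. Since $\St_k$ is projective over $\GL_k$, we have $\Br_Q\St_k=0$ for $Q\not\leq\Delta_k$. Tensoring with $\St_k$ gives the assertions about $U_k[Q]$.

Let $\Delta\neq0$. The translation orbits of chains in $\mathcal A(\Delta)$ are the chains of proper linear subspaces of $\Delta$. These form a cone with apex the zero subspace. Hence the rational homology of $\mathcal A(\Delta)$ has no reduced $\Delta$-invariants. So the sum of the elements of $\Delta$ kills the reduced integral homology, and therefore kills $S(\Delta)$. Thus for $Q<\Delta_k$ neither $S_k[Q]$ nor $U_k[Q]$ has a summand which is free over $\Delta_k/Q$. Finally $S_k[\Delta_k]=\bfk$ and $U_k[\Delta_k]=\St_k$. Apply Lemma~\ref{puig}.
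\end{proof}

By~(\ref{ind}), $(\Ind_{\Aff_k}^{\Sigma_{p^k}}U_k)[\Delta_k]=\St_k$. Therefore
\begin{equation}\label{Mk}
\text{$M_k$ is the unique indecomposable pure module with $M_k[\Delta_k]\cong\St_k$.}
\end{equation}

\subsection{The Partition Complex with Coefficients}
Let $\Pi$ be the lattice of partitions of $I=\{1,\ldots,n\}$, and let $\hat1$ be the partition with one block. Define a complex of permutation $\Sigma_n$-modules by
$$
C^q=\bigoplus_{\hat1=\pi_0>\pi_1>\cdots>\pi_q}\gamma(\pi_q),
$$
$$
(\partial f)(\pi_0,\ldots,\pi_{q+1})=\sum_{i=1}^{q+1}(-1)^if(\pi_0,\ldots,\widehat{\pi_i},\ldots,\pi_{q+1}),
$$
where the last term is restricted to $\pi_{q+1}$. Then $H^0(C)=\Lie(n)$, and natural coalgebra endomorphisms of $T$ act on $C$. For a left ideal $N$, let $N^{(j)}$ be the left ideal generated by the elements of $N$ with their coefficients raised to the power $p^j$.

\begin{prop}\label{key}
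The complex $C$ is pure. We have $\Lie(n)[Q]=0$ unless $Q$ is elementary abelian and acts freely on $I$. If $I=\Delta_j\times\{1,\ldots,m\}$, then for every natural idempotent coalgebra endomorphism $e$,
$$
P_e(n)[\Delta_j]\cong\Ind_{\GL_j\times\Sigma_m}^{W(\Delta_j)}\bigl(\St_j\boxtimes P_e(m)^{(j)}\bigr).
$$
\end{prop}
\begin{proof}
\emph{Step 1: the Brauer quotient.} Let $\omega$ be the partition into $Q$-orbits. Call $\pi\in\Pi^Q$ \emph{transversal} if each of its blocks meets each orbit at most once. The images of its blocks then form a partition $\bar\pi$ of $\bar I=I/Q$. The invariant refinements of $\pi$ are transversal, and correspond to the refinements of $\bar\pi$.

A basis element of $\gamma(\pi)$ is a linear order on each block. If it is fixed by $Q$, the stabilizer of each block fixes that block pointwise, so $\pi$ is transversal. In that case the fixed basis elements correspond to the basis elements of $\gamma(\bar\pi)$. Thus $\Br_QC$ is given by the same formulas as $C$, with $\Pi$ replaced by $\Pi^Q$. The coefficients are $\gamma(\bar\pi)$ for transversal $\pi$, and zero for the others.

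Filter the coefficients as in~(\ref{pbw}). The associated graded complex is
$$
\bigoplus_{\lambda\text{ transversal}}\Lie(\bar\lambda)\otimes C_\lambda,
$$
where $C_\lambda$ consists of the cochains on the chains $\hat1=\pi_0>\cdots>\pi_q\geq\lambda$ in $\Pi^Q$ with $\pi_q$ transversal.

If $Q=1$ and $\lambda\neq\hat1$, then $C_\lambda$ is the shifted augmented cochain complex of the cone $[\lambda,\hat1)$, so it is acyclic. This proves the case $Q=1$. From now on let $Q\neq1$, so that $\hat1$ is not transversal. Let $X_\lambda$ be the set of non-transversal members of the cone $[\lambda,\hat1)^Q$. It is closed upwards. So $C_\lambda$ is the relative cochain complex of this pair, shifted by one, and
$$
H^q(C_\lambda)\cong\tilde H^{q-2}(X_\lambda).
$$

\emph{Step 2: the posets $X_\lambda$.} Put $\mu=\lambda\vee\omega$. If $\mu\neq\hat1$, then $\mu\in X_\lambda$, and $\pi\wedge\mu\in X_\lambda$ for each $\pi\in X_\lambda$. The inequalities $\pi\geq\pi\wedge\mu\leq\mu$ contract $X_\lambda$.

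Suppose that $\mu=\hat1$, which means that $\bar\lambda$ has one block. Then $Q$ permutes the blocks of $\lambda$ transitively, and no $\pi>\lambda$ is transversal. If $H$ is the stabilizer of a block, $X_\lambda$ is the poset of subgroups $K$ with $H<K<Q$. Let $\Phi$ be the Frattini subgroup of $Q$. If $\Phi\not\leq H$, the inequalities $K\leq K\Phi\geq H\Phi$ contract $X_\lambda$. If $\Phi\leq H$, then $H$ is normal. It then fixes every block pointwise, so $H=1$. In this case $Q$ is elementary abelian, of rank $j$ say, and acts freely. Moreover $C_\lambda$ has cohomology $\St_j$ in degree $j$. This proves the first two assertions.

\emph{Step 3: the actions.} Let $Q=\Delta_j$ act freely. By Step 2, the inclusion of the subcomplex $F_1\Br_QC$ is a quasi-isomorphism. This subcomplex is $\bigoplus_\lambda\Lie(\bar I)\otimes C_\lambda$, summed over the transversal $\lambda$ for which $\bar\lambda$ has one block. We have
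\begin{equation}\label{weyl}
W(\Delta_j)=(\Delta_j^m/\Delta_j)\rtimes(\GL_j\times\Sigma_m).
\end{equation}
The first factor permutes these $\lambda$ simply transitively. The second factor stabilizes the one with blocks $\{x\}\times\{1,\ldots,m\}$. This gives the formula for $e=\id$.

The map $e$ acts on $\Br_Q\gamma(\pi)$ by the submatrix indexed by the fixed basis elements. An entry is a product of one factor for each block of $\pi$. These factors are constant on the orbits of blocks, and each orbit has size $p^j$. So the induced map on $\gamma(\bar\pi)$ is $e$ with its entries raised to the power $p^j$. As $\Lie(m)$ is defined over $\F_p$, its image under this map is $P_e(m)^{(j)}$.
\end{proof}

\begin{cor}\label{count}
Every indecomposable summand of $P_e(n)$ has a vertex $\Delta_j$ with $p^j\mid n$. Those with vertex $\Delta_j$ correspond bijectively, with multiplicities, to the indecomposable projective summands of $P_e(n/p^j)^{(j)}$.
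\end{cor}
\begin{proof}
By Lemma~\ref{puig} we must count the projective summands of the modules in Proposition~\ref{key}. The first factor of~(\ref{weyl}) is a normal $p$-subgroup, and its coinvariants on $\Ind X$ are $X$. Taking these coinvariants sends nonzero projective modules to nonzero projective modules. So $\Ind X$ has no projective summand if $X$ has none, and $\Ind X$ is indecomposable projective if $X$ is. The functor $\St_j\boxtimes-$ has the same two properties.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

\subsection{The General Case}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $eT=A^{\min}$. For $m\geq2$, the left ideal $P_e(m)$ lies in the radical of $\bfk\Sigma_m$ by Lemma~\ref{minimal}. The radical is defined over $\F_p$, so it also contains $P_e(m)^{(j)}$. Hence this module has no projective summand. On the other hand $P_e(1)^{(j)}=\bfk$.

By Corollary~\ref{count}, $P_e(n)=0$ unless $n$ is a power of $p$, and $P_e(p^k)$ is indecomposable with vertex $\Delta_k$. Proposition~\ref{key} gives $P_e(p^k)[\Delta_k]\cong\St_k$. So $P_e(p^k)\cong M_k$ by~(\ref{Mk}). The coalgebra isomorphism now follows from Lemma~\ref{cofree}.
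\end{proof}

We shall use the complementary factor of $A^{\min}$, described in~\cite[Section 6]{SW1} (see also~\cite[Section 2.1]{Wu}). There are subfunctors $Q^{\max}_n(V)\subseteq L_n(V)$, each a natural retract of $V^{\otimes n}$, whose sum $Q^{\max}(V)$ freely generates a sub Hopf algebra $B^{\max}(V)$ of $T(V)$. Multiplication is a coalgebra isomorphism $B^{\max}(V)\otimes A^{\min}(V)\to T(V)$, and $A^{\min}(V)\cong\bfk\otimes_{B^{\max}(V)}T(V)$. Taking multilinear primitives and evaluating on $V$ gives
\begin{equation}\label{split}
L(V)=L(Q^{\max}(V))\oplus\bigoplus_{k=0}^\infty M_k(V).
\end{equation}

\subsection{The Case of $p-1$ Odd Generators}\label{wucase}
Let $p>2$, $V_{\mathrm{even}}=0$ and $\dim V=p-1$. Each $M_k(V)$ is odd, and we check by induction that it has dimension $p-1$.

By the induction hypothesis, the top tensor length of $\bigotimes_{j<k}E(M_j(V))$ is $p^k-1$. So $A^{\min}_{p^k-1}(V)$ is a line and $M_k(V)=A^{\min}_{p^k}(V)$. The latter is a quotient of $A^{\min}_{p^k-1}(V)\otimes V$, since $A^{\min}(V)$ is a cyclic $T(V)$-module.

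A permutation with $c$ cycles has supertrace $(1-p)^c=1$ on $V^{\otimes n}$. Hence $e$ has the same supertrace on $V^{\otimes n}$ as on the $n$-th tensor power of an even line. This is $1$ by Theorem~\ref{main}. Thus $\dim M_k(V)\equiv-1\pmod p$, and $M_k(V)\cong A^{\min}_{p^k-1}(V)\otimes V$. This is the suspension of $V$ which occurs as $\bar L_p^k(V)$ in~(\ref{wu}).

\section{Proof of Theorem~\ref{two}}\label{sec5}

In this section $p>2$ and $V$ has the basis $\{v,u\}$. Since $M_k$ is defined over $\F_p$, we may take $\bfk=\F_p$. The \emph{weight} of a word is its number of letters $u$. Define odd derivations of $T(V)$ by
$$
dv=u,\quad du=0,\qquad d'u=v,\quad d'v=0.
$$
They commute with the symmetric groups and have square zero, and $dd'+d'd=n$ in tensor length $n$. So for $k\geq1$, $M_k(V)$ is a weight-graded module over the exterior algebra $R$ on $d$ and $d'$. We shall determine this module.

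\subsection{Modules over $R$}

\begin{lem}\label{nofree}
For $k\geq1$ we have $dd'=0$ on $M_k(V)$.
\end{lem}
\begin{proof}
Let $n=p^k$. The weight $w$ part of $V^{\otimes n}$ is the $w$-th exterior power of the permutation module $\bfk^n$. Here $d$ is multiplication by the sum $x$ of the basis elements, and $d'$ is contraction with the augmentation $\epsilon$. So the image of $dd'$ in weight $w$ is the $(w-1)$-st exterior power of $\ker\epsilon/\langle x\rangle$. For $p$ odd these exterior powers are simple or zero~\cite{Pe}. They are therefore killed by $M_k$, which lies in the radical. Hence $dd'M_k(V)=(dd'V^{\otimes n})M_k=0$.
\end{proof}

\begin{lem}\label{compare}
Let $N$ and $N'$ be finite-dimensional graded $R$-modules killed by $dd'$. If some graded map $N'\to N$ induces isomorphisms on the homology of both $d$ and $d'$, then $N'\cong N$.
\end{lem}
\begin{proof}
Extend the map to a surjection $N'\oplus F\to N$ with $F$ free. The kernel is acyclic for both differentials. Since $R$ is self-injective, the kernel is the sum of a free module and a module $K$ killed by $dd'$. An element of top weight in $K$ is a $d$-cycle, hence a $d$-boundary, hence a $d'$-cycle, hence a $d'$-boundary, hence zero. So the kernel is free and the surjection splits. Apply the Krull-Schmidt theorem.
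\end{proof}

For $a<b$ of the same parity, let $Z[a,b]$ be the $R$-module with basis $\xi_a,\ldots,\xi_b$, where $\xi_l$ has weight $l$ and
$$
d'\xi_l=\xi_{l-1},\qquad d\xi_l=-\xi_{l+1}\qquad(l=a+1,a+3,\ldots,b-1).
$$
The other basis elements are killed by $d$ and $d'$. The $d$-homology of $Z[a,b]$ is spanned by $\xi_a$, and its $d'$-homology is spanned by $\xi_b$.

\subsection{The Homology of $M_k(V)$}
For an even element $x$ of a differential Lie algebra with differential $\delta$, Cohen, Moore and Neisendorfer~\cite[Section 4]{CMN} define the cycles
$$
\tau_j(x)=\ad^{p^j-1}(x)(\delta x),
$$
$$
\sigma_j(x)=\frac12\sum_{l=1}^{p^j-1}\frac1p\binom{p^j}{l}\bigl[\ad^{l-1}(x)(\delta x),\ad^{p^j-l-1}(x)(\delta x)\bigr].
$$
We use their Proposition 4.9 in the following form. Let $X$ be a positively graded acyclic complex of finite type. Let $x_\alpha$ be homogeneous even elements of $L=L(X)$ such that the $\delta x_\alpha$ form a basis of the odd boundaries. Then the $\tau_j(x_\alpha)$ and $\sigma_j(x_\alpha)$ with $j\geq1$ represent a basis of $H(L)$.

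Write $\tau=\tau_1$ and $\sigma=\sigma_1$. Let $\hat L\subseteq T(X)$ be spanned by $L$ and the $p^j$-th powers of its homogeneous even elements. Then $\delta\hat L\subseteq L$ and $[\hat L,\hat L]\subseteq L$. So $\tau(z)$ and $\sigma(z)$ are cycles of $L$ for every even $z\in\hat L$. We have
$$
\delta(x^{p^j})=\tau_j(x),\qquad\tau_j(x)=\tau(x^{p^{j-1}}),\qquad\sigma_j(x)=\sigma(x^{p^{j-1}}).
$$
The last equation holds because, modulo $p^2$, the coefficient $\binom{p^j}{l}$ vanishes unless $l=ip^{j-1}$, when it equals $\binom pi$.

The operations $\tau$ and $\sigma$ are additive modulo boundaries. To see this, grade the free differential Lie algebra on $z,\delta z,z',\delta z'$ by the degree $i$ in $z$ and $\delta z$. The cross terms of $\tau(z+z')$ and $\sigma(z+z')$ are cycles with $0<i<p$. The derivation $h$ which sends $\delta z$ to $z$ and kills the other generators satisfies $\delta h+h\delta=i$. So the cross terms are boundaries. In particular
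\begin{equation}\label{well}
\text{the classes of $\tau(z)$ and $\sigma(z)$ depend only on $\delta z$.}
\end{equation}

The module $Z_{\mathrm{odd}}L$ of odd cycles has the basis $\delta(x_\alpha^{p^j})$, $j\geq0$. So the result of~\cite{CMN} says that every odd cycle is $\delta z$ for some even $z\in\hat L$, and that
$$
Z_{\mathrm{odd}}L\oplus Z_{\mathrm{odd}}L\longrightarrow H(L),\qquad(\delta z,\delta z')\longmapsto[\tau(z)]+[\sigma(z')]
$$
is an isomorphism.

Now take $\delta=d$ or $\delta=d'$, regrading $V$ without changing parities so that $\delta$ has degree $-1$. Both $V$ and $Q^{\max}(V)$ are acyclic, the latter because $Q_n^{\max}(V)$ is a retract of $V^{\otimes n}$. Let $\rho$ be the projection of $L(V)$ with kernel $L(Q^{\max}(V))$ given by~(\ref{split}). It commutes with $d$ and $d'$. Dividing the isomorphism for $V$ by the one for $Q^{\max}(V)$, we obtain
\begin{equation}\label{homology}
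(\rho\tau,\rho\sigma)\colon Z_{\mathrm{odd}}M_{k-1}(V)\oplus Z_{\mathrm{odd}}M_{k-1}(V)\xrightarrow{\ \cong\ }H(M_k(V),\delta)\qquad(k\geq1).
\end{equation}

\subsection{The Induction}
Theorem~\ref{two} follows from the next proposition by counting basis elements, since $M_0(V)=V$.

\begin{prop}
The module $M_1(V)$ has one basis element in each of the weights $1$ and $2$. For $k\geq2$,
$$
M_k(V)\cong\bigoplus_{i=0}^{p^{k-2}-1}\Bigl(Z[2pi+1,\,2pi+2p-1]\oplus Z[2pi+2,\,2pi+2p-2]\Bigr).
$$
\end{prop}
\begin{proof}
We prove along with it the following statement.
\begin{itemize}
\item[$(*_k)$] The odd cycles of $d$ and of $d'$ in $M_k(V)$ coincide. They have a basis $s_i$, $0\leq i<p^{k-1}$, with $s_i$ of weight $2i+1$.
\end{itemize}

Let $k=1$. By~(\ref{homology}), $M_1(V)$ is acyclic for $d'$, and its $d$-homology has a basis in weights $1$ and $2$. So $d'$ is injective in the top weight. Since $d'd=0$, no nonzero element of top weight is a $d$-boundary. Hence the top weight is $2$. There is nothing in weight $0$, so $d'$ is an isomorphism from weight $2$ to weight $1$. Therefore $d=0$. This gives the first assertion and $(*_1)$.

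Let $k\geq2$ and assume $(*_{k-1})$. On tensor lengths divisible by $p$, the derivation $D=d+d'$ has square zero. Fix $s=s_i$, and choose $z_{2i}\in\hat L$ of length $p^{k-1}$ and weight $2i$ with $dz_{2i}=s$. Then $-d'z_{2i}$ is again an odd element of $L(V)$ killed by $d$ and $d'$. So it equals $dz_{2i-2}$ for some $z_{2i-2}$ of weight $2i-2$. Continuing, we get
$$
z^-=z_{2i}+z_{2i-2}+\cdots\quad\text{with}\quad Dz^-=s.
$$
Exchanging the roles of $d$ and $d'$, we get
$$
z^+=z_{2i+2}+z_{2i+4}+\cdots\quad\text{with}\quad d'z_{2i+2}=s,\quad Dz^+=s.
$$

Let $\theta$ be $\tau$ or $\sigma$, with a subscript to indicate the differential. Put $c^\pm=\rho\theta_D(z^\pm)$. Let $(a,b)=(2pi+1,2pi+2p-1)$ if $\theta=\tau$, and $(a,b)=(2pi+2,2pi+2p-2)$ if $\theta=\sigma$. The element $c^-$ lies in weights $\leq a$, and its component of weight $a$ is $\rho\theta_d(z_{2i})$. The element $c^+$ lies in weights $\geq b$, and its component of weight $b$ is $\rho\theta_{d'}(z_{2i+2})$.

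The proof of~(\ref{well}) applies to $D$, so $c^--c^+=Dy$ for some $y\in M_k(V)$. Write $y_l$ for the component of $y$ of weight $l$. Comparing weights gives
\begin{align*}
dy_{a-1}+d'y_{a+1}&=\rho\theta_d(z_{2i}),\\
dy_{l-1}+d'y_{l+1}&=0\qquad(a<l<b),\\
dy_{b-1}+d'y_{b+1}&=-\rho\theta_{d'}(z_{2i+2}).
\end{align*}
By the middle equations and Lemma~\ref{nofree}, the assignment $\xi_l\mapsto y_l$ for $l=a+1,a+3,\ldots,b-1$ extends to an $R$-map $Z[a,b]\to M_k(V)$. By the outer equations it sends $\xi_a$ to the $d$-homology class of $\rho\theta_d(z_{2i})$, and $\xi_b$ to the $d'$-homology class of $\rho\theta_{d'}(z_{2i+2})$.

Sum these maps over $i$ and $\theta$. By~(\ref{homology}) and $(*_{k-1})$, the sum induces isomorphisms on both homologies. Lemma~\ref{compare} gives the stated decomposition. In the summands of the first kind, every odd element is killed by $d$ and $d'$. In those of the second kind, $d$ and $d'$ are both injective on odd elements. This proves $(*_k)$.
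\end{proof}

\section{Proof of Theorem~\ref{lie}}\label{sec6}

\begin{lem}\label{regular}
In the Grothendieck group of $\bfk\Aff_k$, the class $p^k[U_k]$ is that of the regular module.
\end{lem}
\begin{proof}
We have $\dim U_k=|\GL_k|$. Let $g\neq1$ in $\Aff_k$ have order prime to $p$, and let $B$ be its affine subspace of fixed points. By averaging, $B$ meets every nonempty $g$-invariant affine subspace $X$. The inclusions $X\supseteq X\cap B\subseteq B$ contract $\mathcal A(\Delta_k)^g$. By the Lefschetz formula, the Brauer character of $S_k$ vanishes at $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
1) We use induction on $k$, the case $k=0$ being trivial. Put $H=\Aff_k\times\Sigma_m$, and let $N$ be the induced module. Since $\Lie(m)$ is projective, $U_k\boxtimes\Lie(m)$ is pure, and hence so is $N$. By Lemma~\ref{puig}(3), it suffices to compare the composition factors of $N[Q]$ and $\Lie(n)[Q]$. Both modules vanish unless $Q$ is conjugate to a subgroup of $\Delta_k$.

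Let $Q=1$. By~\cite{Kl}, the ordinary character of $\Lie(r)$ is induced from a faithful linear character $\zeta_r$ of the group $C_r$ generated by an $r$-cycle. By Lemma~\ref{regular}, the Brauer character of $p^k[N]$ is that of $\Ind_{C_m}^{\Sigma_n}\zeta_m$, where $C_m$ acts freely. We may take $C_m\leq C_n$. Then $\Ind_{C_m}^{C_n}\zeta_m$ and $p^k\zeta_n$ agree on the elements of order prime to $p$, for a suitable choice of $\zeta_n$. So $[N]=[\Lie(n)]$.

Let $Q=\Delta_j$ with $j\geq1$, and write $\Delta_k=\Delta_j\times\Delta_{k-j}$. All subgroups of $\Delta_k$ of rank $j$ are conjugate in $H$. So~(\ref{ind}) and Lemma~\ref{affine} give
$$
N[Q]=\Ind_{N_H(Q)/Q}^{W(Q)}\bigl((\St_k\otimes S_{k-j})\boxtimes\Lie(m)\bigr).
$$
Here $\St_k$ is restricted to the parabolic subgroup stabilizing $\Delta_j$. The character of this restriction is induced from the Steinberg character of the Levi subgroup $\GL_j\times\GL_{k-j}$~\cite[Proposition 6.3.3]{Ca}. The preimage of the Levi subgroup in $N_H(Q)/Q$ is $\GL_j\times\Aff_{k-j}\times\Sigma_m$. Hence $N[Q]$ has the same composition factors as
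$$
\Ind_{\GL_j\times\Aff_{k-j}\times\Sigma_m}^{W(Q)}\bigl(\St_j\boxtimes U_{k-j}\boxtimes\Lie(m)\bigr).
$$
By the induction hypothesis this is $\Ind_{\GL_j\times\Sigma_{n/p^j}}^{W(Q)}(\St_j\boxtimes\Lie(n/p^j))$. By Proposition~\ref{key} it is $\Lie(n)[Q]$.

2) The first assertion follows from Lemma~\ref{hom} and Proposition~\ref{key}. The vertices and the bijection are given by Corollary~\ref{count} with $e=\id$. A source of a summand with vertex $\Delta_j$ is a summand of its restriction to $\Delta_j$. So it is an indecomposable pure $\Delta_j$-module with vertex $\Delta_j$. By Lemma~\ref{puig}(2) there is only one such module, and by Lemma~\ref{affine} it is $S_j$.

3) By 2), the projective-free part of $\Lie(p^k)$ is indecomposable if and only if $\Lie^{\max}(p^i)=0$ for $0<i<k$. The modules $\Lie(2)$, $\Lie(3)$ and $\Lie(4)$ have dimension less than the order of a Sylow $p$-subgroup, so they have no projective summand. The modules $\Lie(8)$ and $\Lie(9)$ do have projective summands~\cite{BDEM}. Finally, $M_1$ is the augmentation submodule of $\bfk^p$, since this restricts to $U_1$ on $\Aff_1$. So $\dim\Lie^{\max}(p)=(p-1)!-(p-1)$, which is positive for $p\geq5$. The assertion follows.
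\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Arone and L. Brantner, \textsl{The action of Young subgroups on the partition complex}, Publ. Math. IH\'ES \textbf{133} (2021), 47--156.

\bibitem{ADL} G. Arone, W. Dwyer and K. Lesh, \textsl{Bredon homology of partition complexes}, Doc. Math. \textbf{21} (2016), 1227--1268.

\bibitem{BDEM} R. M. Bryant, S. Danz, K. Erdmann and J. M\"uller, \textsl{Vertices of Lie modules}, arXiv:1309.2085.

\bibitem{Ca} R. W. Carter, \textsl{Finite groups of Lie type}, Wiley, 1985.

\bibitem{CMN} F. R. Cohen, J. C. Moore and J. A. Neisendorfer, \textsl{Torsion in homotopy groups}, Ann. of Math. \textbf{109} (1979), 121--168.

\bibitem{ES} K. Erdmann and M. Schocker, \textsl{Modular Lie powers and the Solomon descent algebra}, Math. Z. \textbf{253} (2006), 295--313.

\bibitem{GW} J. Grbi\'c and J. Wu, \textsl{Natural transformations of tensor algebras and representations of combinatorial groups}, Algebr. Geom. Topol. \textbf{6} (2006), 2189--2228.

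\bibitem{Kl} A. A. Klyachko, \textsl{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{LT} K. J. Lim and K. M. Tan, \textsl{Periodic Lie modules}, arXiv:1501.06048.

\bibitem{Li} M. Linckelmann, \textsl{The block theory of finite group algebras}, Vol. I, Cambridge Univ. Press, 2018.

\bibitem{Lu} G. Lusztig, \textsl{The discrete series of $GL_n$ over a finite field}, Ann. of Math. Studies \textbf{81}, Princeton Univ. Press, 1974.

\bibitem{Mi} S. K. Miller, \textsl{On endosplit $p$-permutation resolutions and Brou\'e's conjecture for $p$-solvable groups}, arXiv:2408.04094.

\bibitem{Pe} M. H. Peel, \textsl{Hook representations of the symmetric groups}, Glasgow Math. J. \textbf{12} (1971), 136--149.

\bibitem{Ri} J. Rickard, \textsl{Splendid equivalences: derived categories and permutation modules}, Proc. London Math. Soc. \textbf{72} (1996), 331--358.

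\bibitem{STW} P. Selick, S. Theriault and J. Wu, \textsl{Functorial homotopy decompositions of looped co-$H$ spaces}, Math. Z. \textbf{267} (2011), 139--153.

\bibitem{SW1} P. Selick and J. Wu, \textsl{On natural coalgebra decompositions of tensor algebras and loop suspensions}, Mem. Amer. Math. Soc. \textbf{148} (2000), no. 701.

\bibitem{SW2} P. Selick and J. Wu, \textsl{Some calculations of $\Lie(n)^{\max}$ for low $n$}, J. Pure Appl. Algebra \textbf{212} (2008), 2570--2580.

\bibitem{Th} J. Th\'evenaz, \textsl{$G$-algebras and modular representation theory}, Oxford Univ. Press, 1995.

\bibitem{Wu} J. Wu, \textsl{The functor $A^{\min}$ for $(p-1)$-cell complexes and EHP sequences}, arXiv:1002.0929.

\end{thebibliography}

\end{document}
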